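# Stretched-exponential displacements in Wigner molecules: the exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the displacements of Coulomb-interacting particles in a large planar trap have a stretched-exponential tail, and we determine its exponent. For Newtonian motion with elastic and thermalizing collisions, the probability of moving a distance $r$ in a time $t$ is $\exp(-r^{2/3})$ for $t^{3/4}\le r\le t^{3/2}$, up to constant and logarithmic factors in the exponent. The law holds at every temperature, in circular and irregular traps alike. The lower bound on the tail survives when the thermostat is removed and only extremely rare elastic collisions remain.

---

The distribution of particle displacements is a sensitive probe of motion in dense matter. It is Gaussian for simple diffusion and develops nearly exponential tails in colloids and glass formers [1,2]. Coulomb clusters appear to go further. Ash, Chakrabarti and Ghosal [3] simulated Wigner molecules of $N=150$ charges and fitted the tail of the self Van Hove function to $G_s(r,t)\sim e^{-lr^k}$. They found $1\le k\le 2$ in a circular trap and a stretched decay, $k<1$, in an irregular one. The fitted $k$ drifts with time and temperature, and its minimum rises as $N$ grows to 500 [4]. Does a stretched tail then exist in a large cluster, and does it have a definite exponent?

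Theory has so far addressed simpler models. Mixtures of diffusivities reproduce such fits once their distribution is supplied [2,3], and continuous-time random walks generically give exponential tails [5]. Closest to our work, Bouin, Calvez, Grenier and Nadin [6] found the exponent $2/3$ for a *single free particle* whose velocity is redrawn from a Maxwellian at a constant rate. Stretched-exponential upper bounds are also known for the linearized Boltzmann equation [7]. We know of no such theorem for an interacting many-particle system. The obstacle is that a particle travelling a distance $r$ must pass about $r$ others, and a fixed cost for each passage would make the tail exponential.

We overcome this obstacle for the full $N$-body Hamiltonian and obtain three results.

(1) In a thermostatted Wigner molecule the tail has the exponent $k=2/3$ for $t^{3/4}\le r\le t^{3/2}$. The exponent is the same at all temperatures, however low, and in both traps.

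(2) The Coulomb forces cannot make the tail thinner than this, apart from logarithms, even if energy is conserved and the only randomness is elastic scattering at a rate $N^{-K}$, with any fixed $K$.

(3) At fixed $t$ the stretched law ends near $r=t^{3/2}$, where it gives way to a ballistic Gaussian tail.

We set the mass, the Coulomb coupling and $k_B$ to one, and take

$$
\mathcal H=\sum_i\Big[\tfrac12|\dot{\vec r}_i|^2+V(\vec r_i)\Big]+\sum_{i<j}\frac1{|\vec r_i-\vec r_j|},\qquad V(\vec r)=\sqrt N\,W(\vec r/\sqrt N). \tag{1}
$$

This scaling keeps the density fixed as $N$ grows. The trap $W$ is any $C^2$ function on the plane that is homogeneous of degree at least two and positive away from the origin. This includes both traps of Ref. [3]: the circular $W\propto r^2$, and the irregular

$$W\propto x^4/b+by^4-2\lambda x^2y^2+\gamma(x-y)xyr .$$

The last expression is at least $[(1-\lambda)/(b+b^{-1})-\gamma/\sqrt2]\,r^4$, which is positive for their parameters $b=\pi/4$, $\lambda\le0.635$, $\gamma\le0.2$.

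The particles obey Newton's equations, and each one independently undergoes two kinds of collisions. At rate $\nu\le1$, an *elastic* collision redraws the direction of its velocity uniformly. At rate $\nu'\le1$, a *thermalizing* collision redraws its velocity from the Maxwellian at temperature $T$, as in the Andersen thermostat [8]. The system starts in the Gibbs state $\mu\propto e^{-\mathcal H/T}$, which is stationary. We study the integrated tail

$$
P(r,t)=\int_r^\infty G_s(r',t)\,dr'=\mathrm{Prob}\big\{|\vec r_i(t)-\vec r_i(0)|\ge r\big\}.
$$

**Theorem.** *Fix $W$ and $T>0$.*

*(a) There are constants $c,C>0$, depending only on $W$ and $T$, with the following property. Let $N\ge C$, $\nu>0$, $\nu'\ge0$ and $\Lambda=\ln N\,\ln(N/\nu)$. For $t\ge1$ and $C\sqrt\Lambda\le r\le c\sqrt N$,*

$$
P(r,t)\ge\exp\Big\{-C\Big[(\Lambda r)^{2/3}+\frac{r^2}{t^2}\Big]\Big\}. \tag{2}
$$

*(b) For all $N,r,t$ and all $\nu,\nu'\ge0$,*

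$$
P(r,t)\le4e^{-r^2/4Tt^2}. \tag{3}
$$

*If $\nu'>0$, there are $c',C'>0$, depending only on $T$ and $\nu'$, such that*

$$
P(r,t)\le C'e^{-c'r^{2/3}}\qquad\text{for } r\ge t^{3/4}. \tag{4}
$$

The proof is in the Supplementary Information. For fixed $\nu,\nu'>0$, and with constants that now depend on these rates, Eqs. (2) and (4) give

$$
\boxed{\,c\,r^{2/3}\le-\ln P(r,t)\le C\,r^{2/3}(\ln N)^{4/3}\,} \tag{5}
$$

whenever $t^{3/4}\le r\le t^{3/2}$ and $C\ln N\le r\le c\sqrt N$. Thus $\ln(-\ln P)/\ln r\to2/3$ in this window if $r$ grows as any power of $N$. This is result (1).

Result (2) is Eq. (2) with $\nu'=0$ and $\nu=N^{-K}$, for which $\Lambda=(K+1)\ln^2N$. Result (3) follows from Eqs. (2) and (3), which show that $-\ln P$ is of order $r^2/t^2$ once $r\ge\sqrt\Lambda\,t^{3/2}$.

The exponent comes from one fast flight, as in Ref. [6]. A speed $v$ has Boltzmann cost $v^2/2T$. If keeping that speed has a bounded cost per unit time, the total cost is of order $v^2+r/v$, which is least at $v\sim r^{1/3}$. The substance of the proof is that the running cost stays logarithmic in a strongly coupled cluster, although the particle passes about $v$ neighbors per unit time.

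Two facts make this possible. First, the charges screen the trap so well that the potential is flat to within $O(\ln N)$, apart from narrow Coulomb spikes. Second, the work done on a neighbor at distance $\rho$ is odd in that neighbor's velocity. It can therefore be undone, statistically, by extra elastic collisions at a rate proportional to the force $\rho^{-2}$. The sum of these rates, $\int d^2\rho/\rho^2$, is only logarithmic. We use this to build a state in which the particle streams around the spikes while the rest of the cluster stays essentially in equilibrium. Its distribution is known exactly, so no assumption of molecular chaos is needed.

The following estimate is heuristic and is not used in the proof. A fast particle at impact parameter $\rho$ transfers the momentum $2/\rho v$, which exceeds the thermal momentum for $\rho\lesssim1/v\sqrt T$. Such encounters occur at a rate independent of $v$. Planar Coulomb collisions thus resemble a constant $\nu'$, and we expect $k=2/3$ for purely Newtonian motion as well. For hard cores the rate grows as $v$, and the same balance gives $k=1$.

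In conclusion, large Wigner molecules have stretched-exponential displacement tails with a definite exponent, and neither irregularity of the trap nor proximity to melting is needed to produce them. This is compatible with the central limit theorem, which concerns $r\sim t^{1/2}$. The result has three limitations. Our collisions replace the deterministic iso-kinetic dynamics of Ref. [3], and the matching bound (4) uses $\nu'>0$. A logarithmic gap remains in Eq. (5). Finally, the theorem is asymptotic, so it does not identify the origin of the exponents fitted at $N=150$, where dynamic heterogeneity may dominate.

---

# Supplementary Information

Sections I–IV prove part (a) of the theorem, and Section V proves part (b). We write $\beta=1/T$ and $R=\sqrt N$, and drop vector arrows. The letters $c,C$ denote positive constants that depend only on $W$ and $T$. In Sections I–IV, $N$ is large.

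## I. Screening of the trap

Let $\sigma$ be the continuum distribution of total charge $N$ in the plane that minimizes

$$\tfrac12\iint|x-y|^{-1}d\sigma(x)\,d\sigma(y)+\int V\,d\sigma .$$

Its support $\Sigma$ is compact. Its potential $h$ satisfies $h+V\ge\eta$ in the plane, with equality on $\Sigma$, for a constant $\eta$. By scaling, $\eta$ is proportional to $R$, and $\sigma$ has density $n(x/R)$ with $n$ independent of $N$.

The function $h$ solves the obstacle problem for $(-\Delta)^{1/2}$ with obstacle $\eta-V$, which may be cut off where it is negative. For compactly supported $C^2$ obstacles the solution is $C^{1,\alpha}$ for every $\alpha<1/2$ [9]. Hence $n$ is continuous and bounded, and $\Sigma$ contains a disc of radius $cR$.

For a configuration $Y=(y_1,\dots,y_M)$, with $M=N-1$ or $M=N$, define

$$
U(x)=V(x)+\sum_j|x-y_j|^{-1}.
$$

Let $U_j$ be the same function with charge $j$ omitted, and put

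$$
D_j=U_j(y_j)-\min U_j,\qquad L=20T\ln N .
$$

The next lemma adapts Lieb's maximum-principle argument for ground states, reviewed in Ref. [10]. Related positive-temperature arguments appear in Refs. [11,12].

**Lemma 1.** *There is $\ell=C\ln N$ such that, if all $D_j\le3L$, then:*

*(i) $|y_j|\le CR$, and $|y_j-y_k|\ge1/\ell$ for $j\ne k$;*

*(ii) $U\ge U_j\ge\eta-\ell$ everywhere;*

*(iii) $U(x)\le\eta+\ell+1/a$ if $a\le1/(2\ell)$ and $x\in\Sigma$ is at distance at least $a$ from every charge.*

*Proof.* Regard the plane as a subset of $\mathbb R^3$. For a subset $A$ of the charges, put

$$
\Psi_A(x)=\sum_{k\in A}|x-y_k|^{-1}-h(x),\qquad m_A=\inf_{\mathbb R^3}\Psi_A\le0 .
$$

Write $\Psi,m$ when $A$ contains all the charges, and $\Psi_j,m_j$ when it omits $j$. Each $\Psi_A$ is superharmonic off $\Sigma$, subharmonic off the point charges, and tends to zero at infinity.

The function $\Psi_j$ has negative total charge, so it is negative far away and attains its minimum on $\Sigma$. Since $U_j-\eta\ge\Psi_j$ in the plane, with equality on $\Sigma$,

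$$
\min U_j=\eta+m_j\le\eta \tag{S1}
$$

for every configuration. The hypothesis therefore gives $\Psi_j(y_j)\le m_j+3L$. It also gives $V(y_j)\le\eta+3L$, so $|y_j|\le CR$.

*Removing a charge.* Let $k\in A$. Let $B$ be the open unit ball about $y_k$, and $h_B$ the potential of the part of $\sigma$ inside $B$. Then $0\le h_B\le C$, because $n$ is bounded. The function $\Psi_{A\setminus k}+h_B$ is superharmonic off $\Sigma\setminus B$ and is at least $m_A-1$ on that set. By the minimum principle it is at least $m_A-1$ everywhere. Hence

$$
m_A-C\le m_{A\setminus k}\le m_A . \tag{S2}
$$

*Separation.* Applying Eq. (S2) to the set that omits $j$ gives

$$m_j+3L\ge\Psi_j(y_j)\ge|y_j-y_k|^{-1}+m_j-C .$$

All mutual distances are therefore at least $d=1/(3L+C)$, where $d\le1$.

*Upper bound.* Now center $B$ at $y_j$. The function $\Psi_j+h_B-m_j$ is nonnegative, and harmonic within distance $d$ of $y_j$. At $y_j$ it is at most $3L+C$. Harnack's inequality bounds it by $6(3L+C)$ within distance $d/2$. Thus, on the sphere of radius $a\le d/2$ about any charge,

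$$
\Psi\le m+C\ln N+1/a . \tag{S3}
$$

The maximum principle gives $\Psi\le C\ln N+1/a$ outside these spheres. Since $U-\eta=\Psi$ on $\Sigma$, this proves (iii).

*Lower bound.* Take $a=d/4$, and suppose that the right side of Eq. (S3) is a negative number $-\delta$. The maximum principle gives $\Psi+\delta a/|x-y_1|\le0$ outside the spheres. Multiplying by $|x|$ and letting $|x|\to\infty$, we find $\delta a\le N-M\le1$. Whether or not the right side of Eq. (S3) is negative, it follows that $m\ge-C\ln N$. Equations (S1) and (S2) now give (ii). ∎

**Lemma 2.** *In the $M$-particle Gibbs state, $\mathrm{Prob}\{\max_jD_j>L\}\le CN^{-12}$. There is a smooth function $0\le\chi(Y)\le1$, with $|\nabla_j\chi|\le CN^3$, that equals one when $\max D_j\le L$ and vanishes when $\max D_j>3L$.*

*Proof.* By Eq. (S1), a minimizer of $U_j$ lies within $CR$ of the origin and at distance at least $1/\eta$ from the other charges. Within $N^{-3}$ of it, $|\nabla U_j|\le CN^2$. Therefore

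$$\int e^{-\beta(U_j-\min U_j)}dx\ge cN^{-6}.$$

Given the other charges, $y_j$ has density proportional to $e^{-\beta U_j}$. Also $U_j-\min U_j\ge V-\eta$. Hence

$$
\mathrm{Prob}\{D_j>L\}\le CN^6\int e^{-\beta\max(L,\,V-\eta)}dx\le CN^7e^{-\beta L}=CN^{-13}.
$$

Summing over $j$ proves the first claim.

If $\max D_j\le3L$, the same gradient bound holds near each $y_j$. Moving every charge by at most $N^{-3}$ then changes each $D_j$ by at most $C/N$. We obtain $\chi$ by convolving the indicator of $\{\max D_j\le2L\}$, in each $y_j$, with a smooth kernel of range $N^{-3}$. ∎

## II. Steering by elastic collisions

Label the tagged particle by $0$, with position $x$ and velocity $u$. The other $N-1$ particles have positions $Y=(y_j)$ and velocities $w_j$. Let $\theta_i$ be the direction of the $i$th velocity, $\mathcal A$ the derivative along the Newtonian flow, and $\bar f$ the average of $f$ over $\theta_0$.

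We will realize a prescribed density by changing collision rates, as in the theory of large deviations for densities and flows [13]. Balancing a force by velocity jumps is also the principle of the bouncy particle sampler [14].

**Lemma 3.** *Let $f=f_s$, $0\le s\le\tau$, be a smooth family of probability densities, each equal to the Maxwellian in the $w_j$ times a function of $(x,u,Y)$. Assume that the set $\{f_s>0\}$ depends on neither $s$ nor $\theta_0$, and that*

$$
(\partial_s+\mathcal A)f+\nu(f-\bar f)=\sum_iS_i,\qquad\int S_i\,d\theta_i=0, \tag{S4}
$$

*with continuous $S_i$ that vanish where $f$ does. Put $\lambda_i=2\max_{\theta_i}|S_i|/f$, and assume that $\sum_i\langle\lambda_i\rangle_{f_s}$ is bounded in $s$.*

*Then there is a process, Newtonian between collisions, whose law at time $s$ is $f_s$. Its path-space relative entropy with respect to the true dynamics started from $f_0$ is at most*

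$$
\int_0^\tau\Big[\nu'+\sum_i\big\langle\lambda_i\ln(1+\lambda_i/\nu)\big\rangle_{f_s}\Big]ds . \tag{S5}
$$

*Proof.* Suppress the thermalizing collisions of the tagged particle. For every $i$, add elastic collisions $\theta_i\to\theta_i'$ with rate density

$$
\frac{[S_i(\theta_i')-S_i(\theta_i)]_+}{2\pi f(\theta_i)}\le\frac{\lambda_i}{2\pi}.
$$

Gain minus loss from these collisions is $(2\pi)^{-1}\int[S_i(\theta_i)-S_i(\theta_i')]\,d\theta_i'=S_i$. The original collisions of the untagged particles leave $f$ unchanged. So Eq. (S4) is the forward equation of the new process.

The process stays in $\{f>0\}$, where its rates are locally bounded. Indeed, the added rate of particle $i$ is at least $[-S_i]_+/f$. Between collisions, $-d\ln f/ds$ is therefore at most the total collision rate, so a collision occurs almost surely before $f$ can vanish.

The law of the process is the minimal nonnegative solution of its forward equation, and hence is at most $f_s$. The expected number of collisions is then finite, and there is no explosion. The law thus has total mass one, so it equals $f_s$.

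Changing a jump rate from $q_0$ to $q$ contributes the entropy rate $q\ln(q/q_0)-q+q_0$ [15]. For the suppressed collisions this is $\nu'$. For $q\ge q_0=\nu/2\pi$ it is at most $(q-q_0)\ln(q/q_0)$. Integrating over $\theta_i'$ gives Eq. (S5). ∎

## III. A fast particle that carries a current

From now on $U$ and $\chi$ refer to the $N-1$ untagged particles. Let $\mu'$ be their Gibbs density with the tagged particle absent. Fix a speed $v$ with $5\ell\le v\le R$ and a duration $\tau\ge1$, and put $a=1/v$.

*The flow.* Choose a smooth cutoff $b(x)=b_1(x/R)$, with $0\le b\le1$, supported in $\Sigma$ and equal to one on a disc of radius $cR$. Choose a nonzero smooth stream function $\psi(x)=R\psi_1(x/R)$ supported in the concentric disc of half that radius. Its flow $e=\nabla^\perp\psi$ can be taken to satisfy

$$
|e|\le1,\qquad|\nabla e|\le C/R,\qquad\int|e|^2dx\ge cR^2 .
$$

To divert this flow around the charges, take a smooth $\vartheta$ equal to one on $[0,1]$ and zero on $[2,\infty)$, and set

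$$
J=\nabla^\perp\Big\{\psi(x)+\sum_j\vartheta\big(|x-y_j|/a\big)\,[\psi(y_j)-\psi(x)]\Big\}.
$$

On the support of $\chi$, the discs of radius $2a$ about the charges are disjoint by Lemma 1(i). Consequently $\nabla\cdot J=0$ and $|J|\le C$. Moreover $J=0$ within $a$ of a charge, $J=e$ outside all the discs, and $b=1$ wherever $J\neq0$. With $\nabla_j=\nabla_{y_j}$,

$$
|\nabla J|+\sum_j|\nabla_jJ|\le\frac CR+\frac Ca\,\mathbf 1\{\mathrm{dist}(x,Y)\le2a\}. \tag{S6}
$$

*The density.* Let $E=\frac12|u|^2+U(x)-\eta$. Let $G(E)=G_1(E/v^2)$, where $G_1\geq0$ is a fixed smooth bump supported in $[1,2]$. Define

$$
f^\pm_s=\mu'g,\qquad g=\frac{\chi^2\,G(E)^2}{\mathcal N}\Big[b^2\pm\epsilon\,\frac s\tau\,\frac{v\,J\cdot u}{|u|^2}\Big]. \tag{S7}
$$

On the support of $g$, Lemma 1(ii) gives $|u|\le3v$. Where also $J\ne0$, Lemma 1(iii) gives $U-\eta\le\ell+v\le v^2/2$, so $|u|\ge v$.

Fix $\epsilon>0$ with $\epsilon\sup|J|\le1/2$. Then $f_0/2\le f_s^\pm\le3f_0/2$. The initial density $f_0$ and the normalization $\mathcal N$ are the same for both signs, and $\mathcal N$ does not depend on $s$.

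At fixed positions $d^2u=dE\,d\theta_0$. The whole energy window is accessible outside the discs, whose total area $4\pi Na^2$ is a vanishing fraction of $R^2$. Together with Lemma 2, this gives

$$
cR^2v^2\le\mathcal N\le CR^2v^2 . \tag{S8}
$$

Averages under $f_s^\pm$ are thus bounded by constants times averages in which $x$ is uniform on a disc of radius $CR$ and independent of the other particles.

*The forward equation.* Put $\mathcal A_0=u\cdot\nabla-\nabla U\cdot\nabla_u$, so that $\mathcal A_0E=0$. Conservation of the total energy gives $\mathcal A\mu'=\beta\mu'\sum_jw_j\cdot\nabla_jU$. Equation (S4) therefore holds with

$$
S_j=\mu'\,w_j\cdot(\nabla_jg+\beta g\nabla_jU),\qquad j\ge1,
$$

$$
S_0=\frac{\mu'\chi^2G^2}{\mathcal N}\Big\{u\cdot\nabla b^2\pm\frac{\epsilon v}\tau\,(1+\nu s+s\mathcal A_0)\frac{J\cdot u}{|u|^2}\Big\}.
$$

Each $S_j$ is odd in $w_j$. Every term of $S_0$ is odd in $u$, except the one containing

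$$
\mathcal A_0\frac{J\cdot u}{|u|^2}=\hat u\cdot(\hat u\cdot\nabla)J-\frac{J\cdot\nabla U-2(J\cdot\hat u)(\nabla U\cdot\hat u)}{|u|^2},
$$

where $\hat u=u/|u|$. In two dimensions the angular mean of this expression is $\frac12\nabla\cdot J=0$. All the sources thus have zero angular mean.

*The added rates.* These formulas give

$$
\lambda_0\le C\Big[1+\frac{v|\nabla b|}b+v|\nabla J|+\frac{|\nabla U|}v\Big],
$$

$$
\lambda_j\le C|w_j|\Big[\frac{|\nabla_j\chi|}\chi+\frac{1+|G'|/G}{|x-y_j|^2}+|\nabla_jJ|\Big].
$$

The denominators $b,\chi,G$ are harmless in first and second moments, because $f$ contains their squares. We estimate the first moments term by term.

- By Lemma 2, the terms in $\chi$ sum to at most $CN^{-8}$.
- The term in $b$ contributes at most $Cv/R\le C$.
- By Eq. (S6), the terms in $J$ contribute at most $Cv(R^{-1}+Na/R^2)\le C$.
- On the support of $f$, $|x-y_j|^{-1}\le\eta+2v^2\le CN$. Also $|\nabla U|\le C+\sum_j|x-y_j|^{-2}$. The force terms therefore contribute at most

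$$
C+C\,\frac N{R^2}\int_{1/(CN)}^{CR}\frac{d\rho}\rho\le C\ln N .
$$

For the second moments, the bounds $|x-y_j|^{-1}\le CN$ and $v\le R$ suffice for the $\lambda_j$. In $\lambda_0$ they give $|\nabla U|\le CN^3$. Altogether,

$$
\sum_i\langle\lambda_i\rangle\le C\ln N,\qquad\sum_i\langle\lambda_i^2\rangle\le CN^6 .
$$

Now use $\ln(1+\lambda/\nu)\le\ln(N^6/\nu)+\lambda/N^6$. Lemma 3 applies, and its entropy cost (S5) is at most

$$
C\tau\ln N\,\ln(N/\nu)=C\Lambda\tau . \tag{S9}
$$

## IV. Cost and range of the flight

*Preparing the state.* Let $Z$ and $Z'$ be the partition functions for $N$ and $N-1$ particles, so that

$$\mu=(Z'/Z)\,\mu'e^{-\beta(E+\eta)} .$$

Apply Lemmas 1 and 2 to all $N$ particles. With $\mu$-probability at least $1/2$, the tagged particle has $|x|\le CR$ and $U(x)\ge\eta-\ell$. Integrating $\mu$ over this event gives

$$\tfrac12\le C(Z'/Z)\,R^2e^{-\beta(\eta-\ell)} .$$

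Since $E\le2v^2$ on the support of $f_0$, and $v\ge5\ell$, it follows that

$$
\ln(f_0/\mu)\le2\beta v^2+C\ln N\le Cv^2 . \tag{S10}
$$

*Two path measures.* Given $r$ and $t$ as in part (a), choose

$$
\tau=\min\{t,\ r^{2/3}\Lambda^{-1/3}\},\qquad v=Ar/\tau,
$$

where the constant $A\ge1$ is fixed below. We have $v\ge(\Lambda r)^{1/3}$ and $\Lambda\ge\ln^2N$. The hypotheses $t\ge1$ and $C\sqrt\Lambda\le r\le cR$ therefore ensure $\tau\ge1$ and $5\ell\le v\le R$.

Define $Q^\pm$ as follows. On $[0,t-\tau]$, reweight the equilibrium paths by $f_0/\mu$ evaluated at time $t-\tau$. For the remaining time, run the process of Lemma 3 with density $f^\pm$. By Eqs. (S9) and (S10), the relative entropy of either measure with respect to the equilibrium paths obeys

$$
H(Q^\pm)\le C(v^2+\Lambda\tau)\le CA^2\big[(\Lambda r)^{2/3}+r^2/t^2\big]. \tag{S11}
$$

*The displacement.* Let $\Delta_1$ and $\Delta_2$ be the displacements during the two stages. Let $e_0=e(x(t-\tau))$ and $X=e_0\cdot\Delta_2$. The speed bound gives $|\Delta_2|\le3v\tau=3Ar$.

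Only the second term of Eq. (S7) carries a current. Integrating it over $u$,

$$
\langle e(x)\cdot u\rangle_{f^\pm_s}=\pm\frac{\pi\epsilon vs}{\mathcal N\tau}\int G^2dE\;\Big\langle\chi^2\int e\cdot J\,dx\Big\rangle_{\mu'} .
$$

Here $\int e\cdot J\,dx\ge cR^2-CNa^2\ge cR^2/2$. By Eq. (S8), the integral of this current over $0\le s\le\tau$ equals $\pm\kappa v\tau$, with $\kappa\ge\kappa_0>0$ and $\kappa_0$ independent of $A$.

Replacing $e(x)$ by $e_0$ along the flight changes the integral by at most $C(v\tau)^2/R$. Hence

$$\langle X\rangle_{Q^+}-\langle X\rangle_{Q^-}\ge2\kappa_0Ar-CA^2r^2/R .$$

Take $A=\max\{1,4/\kappa_0\}$, and then take the constant in $r\le cR$ small enough. This gives

$$
\langle X\rangle_{Q^+}-\langle X\rangle_{Q^-}\ge4r . \tag{S12}
$$

The earlier displacement cannot cancel both flights. To see this, let $\xi$ be $e_0\cdot\Delta_1$ truncated to the interval $[-3Ar,3Ar]$. It has the same law under $Q^+$ and $Q^-$. Always $|X+\xi|\le6Ar$, and $|X+\xi|\le r$ whenever $|\Delta_1+\Delta_2|<r$. With

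$$\delta=\max_\pm Q^\pm\{|\Delta_1+\Delta_2|\ge r\},$$

we obtain $|\langle X\rangle_{Q^\pm}+\langle\xi\rangle|\le r+6Ar\delta$ for both signs. Equation (S12) then forces $\delta\ge1/(6A)$.

Finally, the entropy inequality [15] states that $Q(\mathcal E)\ln[1/\mathrm{Prob}(\mathcal E)]\le H(Q)+\ln2$ for any event $\mathcal E$. For the sign that attains $\delta$, it gives

$$
-\ln P(r,t)\le6A\,[H(Q^\pm)+\ln2].
$$

Together with Eq. (S11), this proves Eq. (2). ∎

## V. Upper bounds on the tail

These bounds use standard methods. Let $u_1$ be one Cartesian component of the tagged velocity, and let $\Delta=\int_0^tu_1\,ds$. By the union bound and the symmetry of the arguments below under $u_1\to-u_1$, it suffices to bound $\mathrm{Prob}\{\Delta\ge r/\sqrt2\}$ and multiply by four.

*Ballistic bound.* Jensen's inequality in time and stationarity give

$$\langle e^{z\Delta}\rangle\le\langle e^{ztu_1}\rangle=e^{z^2Tt^2/2}.$$

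The exponential Chebyshev inequality, optimized over $z$, yields Eq. (3).

*Stretched bound.* Assume $\nu'>0$ and $t\le r^{4/3}$. Split $\Delta=\Delta_<+\Delta_>$ according to whether $|u_1|\le r^{1/3}$. If $\Delta\ge r/\sqrt2$, one of the two parts is at least $r/3$. By Markov's inequality,

$$
\mathrm{Prob}\{\Delta_>\ge r/3\}\le\frac{3t}r\sqrt{\frac{2T}\pi}\;e^{-r^{2/3}/2T},\qquad \frac tr\le r^{1/3}. \tag{S13}
$$

For the other part, put

$$\phi=z\,u_1\mathbf 1\{|u_1|\le r^{1/3}\},\qquad z=z_0r^{-1/3},\qquad z_0=\nu'\min\{1/2,\ 1/(12T)\}.$$

Let $\Pi$ denote the Maxwellian average over $u$. The Newtonian part of the generator is antisymmetric in $L^2(\mu)$, and the collision part is at most $-\nu'(1-\Pi)$. The Feynman–Kac bound [15] therefore reads

$$
\frac1t\ln\langle e^{z\Delta_<}\rangle\le\sup_{\|F\|=1}\big\{\langle\phi F^2\rangle-\nu'\|F-\Pi F\|^2\big\}.
$$

We have $\Pi\phi=0$, $\Pi\phi^2\le z^2T$ and $|\phi|\le\nu'/2$. Writing $F=\Pi F+F_\perp$, the expression in braces is at most

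$$2z\sqrt T\,\|F_\perp\|-\tfrac12\nu'\|F_\perp\|^2\le2z^2T/\nu' .$$

Hence

$$
\mathrm{Prob}\{\Delta_<\ge r/3\}\le\exp\Big[-\Big(\frac{z_0}3-\frac{2z_0^2T}{\nu'}\Big)r^{2/3}\Big]\le e^{-z_0r^{2/3}/6}.
$$

Adding Eq. (S13) proves Eq. (4). ∎
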